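\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[A saddle point proof of the precise deviations]{A saddle point proof of the precise deviations of the characteristic polynomial of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp moderate and large deviation theorems of M\'eliot and Nikeghbali for the logarithm of the characteristic polynomial of the circular $\beta$ ensemble. The log-Laplace transform of this variable is $z^2$ times the Stieltjes transform of a positive measure. For any such variable, a rotation of the contour of inversion gives the saddle point approximation of the tail, with a universal error bound. The same argument covers every $\beta>0$ and every regime. It also gives an asymptotic equivalent in the regime of large deviations, where the original theorem gives bounds. Two formul{\ae} of the original statement need a correction, which we provide.
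\end{abstract}

\maketitle
\tableofcontents

\section{Deviations of the characteristic polynomial in the circular \texorpdfstring{$\beta$}{beta} ensembles}

This article gives a new proof of the two main theorems of \cite{MN22}. Subsection \ref{subsec:model} describes the model and the earlier results. Subsection \ref{subsec:method} contains the general tail estimate on which the proof rests. The theorems are stated in Subsection \ref{subsec:results}, where we also compare them with the original ones.
\medskip

\noindent\textbf{Notation.} A parameter $\beta>0$ is fixed, and we put
$$\beta'=\frac{\beta}{2}\qquad;\qquad \kappa=\frac{\beta'^2-3\beta'+1}{12\beta'}.$$
We write $a_N\ll b_N$ for $a_N=o(b_N)$, and $a_N\lesssim b_N$ for $a_N=O(b_N)$. Implied constants may depend on $\beta$, except in Proposition \ref{prop:saddle}. For $t>0$, set
\begin{align*}
\theta(t)&=(1+2t)\log(1+2t)-(1+t)\log(1+t)-t\log(4t);\\
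\sigma(t)&=\log\frac{2+2t}{1+2t}\qquad;\qquad \rho(t)=\log\frac{(1+t)^2}{1+2t}\qquad;\qquad I(t)=t^2\,\theta'(t)+\frac{\rho(t)}{2};\\
\theta_{N,\beta}(t)&=\theta(t)+\frac{\beta'-1}{\beta N}\,\sigma(t)\qquad;\qquad
f(N,\beta,t)=\beta'N^2\,I(t)-\frac{\beta'-1}{2}\,N\rho(t).
\end{align*}
These functions extend continuously to $t=0$. Finally, $\eta_2=0$, and for $\beta\neq2$,
$$\eta_\beta(s)=\frac{12\beta'}{1-\beta'^2}\;\frac{1}{\E^{\beta's}-1}\left(\frac{1-\beta'}{2}+\frac{1}{\E^s-1}-\frac{\beta'}{\E^{\beta's}-1}\right).$$
This function is smooth on $[0,\infty)$, it equals $1$ at $0$, and it decays exponentially, as does its derivative. The functions $\theta$, $\theta_{N,\beta}$, $I$, $f$ and $\eta_\beta$ are those of \cite{MN22}, written slightly differently.

\subsection{The circular \texorpdfstring{$\beta$}{beta} ensemble and the known estimates}\label{subsec:model}
Under $\proba_\beta$, let $u_1,\dots,u_N$ be random points of the unit circle with joint density proportional to $\prod_{i<j}|u_i-u_j|^\beta$. For $\beta=2$, they are the eigenvalues of a Haar unitary matrix. We study the upper tail of
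$$X_N=\log\left|\prod_{i=1}^N(1-u_i)\right|.$$
This variable is centered, it has no atoms, and its essential supremum is $N\log2$. Our only input from random matrix theory is the classical formula
\begin{equation}\label{eq:product}
\esper_\beta[\E^{zX_N}]=\prod_{k=0}^{N-1}\frac{\Gamma(1+\beta'k)\,\Gamma(1+\beta'k+z)}{\Gamma(1+\beta'k+\frac z2)^2},\qquad \Re z>-1,
\end{equation}
together with its probabilistic meaning: $X_N$ has the law of a sum of $N$ independent variables, whose Laplace transforms are the $N$ factors. The factor $k=0$ corresponds to $\log|1-u|$ with $u$ uniform on the circle. See \cite{KS00} and \cite[Section 4]{BNR09}.

Let $\Lambda=\Lambda_{N,\beta}$ be the logarithm of \eqref{eq:product}. Its derivative increases from $0$ to $N\log 2$ on $(0,\infty)$. Hence each $x\in(0,N\log2)$ is equal to $\Lambda'(h)$ for exactly one $h>0$, and the Legendre--Fenchel transform of $\Lambda$ at $x$ is $\Lambda^*(x)=hx-\Lambda(h)$.
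\medskip

For $\beta=2$, Keating and Snaith \cite{KS00} proved a central limit theorem for $X_N$, which they proposed as a model for $\log|\zeta|$ on the critical line. Hughes, Keating and O'Connell \cite{HKO01} estimated $\log\proba_2[X_N\geq x]$ at all scales up to $N$. Equivalents of the probability itself were found for $x\lesssim\log N$ in \cite{FMN16} ($\beta=2$) and \cite{DHR19} (any $\beta$); see also \cite{BO25} for this range. M\'eliot and Nikeghbali \cite{MN22} reached all $x\ll N$, and obtained bounds for $x$ of order $N$. We know of no other proof of their theorems.

\subsection{A general saddle point estimate}\label{subsec:method}
In \cite{MN22}, the law of $X_N$ is tilted by $\E^{hx}$ and then compared with a Gaussian law by a Berry--Esseen inequality. This requires a bound on $\Lambda'''$ in the complex plane, and it gives a relative error $O(1/\Lambda''(h))$, which is not small when $x$ is of order $N$. We use the following statement instead. Its hypothesis is a positivity property, and involves no estimate.

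\begin{proposition}[Tail estimate from a Stieltjes representation]\label{prop:saddle}
Let $X$ be a real random variable without atoms. Suppose that for $\Re z\geq0$ we have $\esper[\E^{zX}]=\E^{\Lambda(z)}$, with
\begin{equation}\label{eq:stieltjes}
\Lambda(z)=\int\frac{z^2}{y+z}\,\mu(dy),
\end{equation}
where $\mu$ is a nonzero positive measure on $[1,\infty)$ such that $\int y^{-1}\mu(dy)<\infty$. Let $h>0$, $x=\Lambda'(h)$ and $m=h^2\Lambda''(h)$. Then
$$\proba[X\geq x]=\frac{\E^{\Lambda(h)-hx}}{\sqrt{2\pi m}}\left(1+O\!\left(\frac1m\right)\right),$$
and the implied constant is absolute.
\end{proposition}

\begin{proof}
Put $Q=\E^{hx-\Lambda(h)}\,\proba[X\geq x]$. Markov's inequality gives $0\leq Q\leq1$, which settles the case $m<1$. We assume $m\geq1$.
\medskip

\noindent\emph{Step 1: an exact formula.} The function $z\mapsto\frac{z^2}{y+z}=z-y+\frac{y^2}{y+z}$ differs from its tangent at $h$ by $\frac{y^2(z-h)^2}{(y+h)^2(y+z)}$. Write $z=h(1+w)$ and $q=\frac{h}{y+h}$, so that $y+z=(y+h)(1+qw)$. Integrating against $\mu$, we get
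$$\Lambda(z)-\Lambda(h)-(z-h)x=m\,g(w),\qquad g(w)=\frac{w^2}{2}\int\frac{\nu(dq)}{1+qw}.$$
Here $\nu$ is the image of $\frac{2y^2}{\Lambda''(h)(y+h)^3}\,\mu(dy)$ under $y\mapsto q$; it is a probability measure on $[0,1]$. Since $X$ has no atom at $x$, the Laplace inversion formula \cite[Chapter VI]{Wid41} reads $\proba[X\geq x]=\lim_{T\to\infty}\frac1{2\pi\I}\int_{h-\I T}^{h+\I T}\E^{\Lambda(z)-zx}\,\frac{dz}{z}$. That is,
$$Q=\lim_{T\to\infty}\frac{1}{2\pi\I}\int_{-\I T}^{\I T}\E^{mg(w)}\,\frac{dw}{1+w}.$$
The integrand is holomorphic on $\C\setminus(-\infty,-1]$.
\medskip

\noindent\emph{Step 2: rotation of the contour.} Let $w=r\E^{\I\omega}$ with $\frac\pi2\leq\omega\leq\frac{2\pi}3$, and let $q\in[0,1]$. The argument of $1+qw$ lies in $[0,\omega]$. So the argument of $\frac{w^2}{1+qw}$ lies in $[\omega,2\omega]\subset[\omega,2\pi-\omega]$, and its cosine is at most $\cos\omega\leq0$. As $|1+qw|\leq1+r$, we obtain
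\begin{equation}\label{eq:decay}
\Re g(w)\leq\frac{r^2\cos\omega}{2(1+r)}.
\end{equation}
The same bound holds at $\overline w$. By dominated convergence, the integrals over the arcs $|w|=T$, $\frac\pi2\leq|\arg w|\leq\frac{2\pi}3$ tend to $0$. We may therefore replace the imaginary axis by the contour $\mathcal C=\{r\E^{\pm2\I\pi/3},\ r\geq0\}$, oriented upwards.
\medskip

\noindent\emph{Step 3: expansion.} On the whole of $\mathcal C$ we have $|1+qw|\geq\frac{\sqrt3}{2}$ for $q\in[0,1]$. With $\bar q=\int q\,\nu(dq)$, it follows that
$$g(w)-\frac{w^2}2=-\frac{\bar q\,w^3}{2}+O(r^4)=O(r^3)\qquad;\qquad\frac1{1+w}=1-w+O(r^2)=1+O(r).$$
By \eqref{eq:decay}, the real parts of $g(w)$ and of $\frac{w^2}2$ are both at most $-\chi(r)$, where $\chi(r)=\frac{r^2}{4(1+r)}$. Taylor's formula for the exponential, on the segment from $\frac{mw^2}2$ to $mg(w)$, then gives
$$\frac{\E^{mg(w)}}{1+w}=\E^{mw^2/2}\left(1-w-\frac{m\bar q\,w^3}{2}\right)+O\!\left((r^2+mr^4+m^2r^6)\,\E^{-m\chi(r)}\right).$$
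We integrate the first term by moving $\mathcal C$ back to the imaginary axis. The odd powers of $w$ disappear, and the contribution to $Q$ is $(2\pi m)^{-1/2}$. In the remainder, put $r=u/\sqrt m$. Since $m\chi(u/\sqrt m)\geq\chi(u)$, its contribution is
\[O\!\left(m^{-3/2}\int_0^\infty(u^2+u^4+u^6)\,\E^{-\chi(u)}\,du\right)=O(m^{-3/2}).\qedhere\]
\end{proof}

\begin{remark}
The form of this approximation goes back to \cite{Dan54,BR60}. Up to a sign and a translation, the laws satisfying \eqref{eq:stieltjes} are infinitely divisible laws of the Bondesson class \cite{Bon92}. Proposition \ref{prop:saddle} is thus a relative of the lower tail estimates for subordinators of Jain and Pruitt \cite{JP87}, and of the saddle point estimates of \cite{AST23}. Deforming the contour into a sector is also a familiar device for L\'evy exponents with a Stieltjes representation; see \cite{BL25}. What we need here is that the constant does not depend on $\mu$.
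\end{remark}

\subsection{Main results and outline of the paper}\label{subsec:results}
Let $G$ be the Barnes function, and set
$$\Psi(z)=\frac{G(1+\frac z2)^2}{G(1+z)}\quad;\quad B(\lambda)=\frac{\Gamma(1+2\lambda)}{\Gamma(1+\lambda)^2}\quad;\quad F_\beta(h)=\int_0^\infty(1-\E^{-hs/2})^2\,\eta_\beta(s)\,\frac{ds}{s}.$$
The residue and the constants of \cite{MN22} are
\begin{align}
\Psi_\beta(\beta\lambda)&=\Psi(2\lambda)^{\beta'}\,\frac{B(\beta'\lambda)}{B(\lambda)^{(\beta'+1)/2}}\,\exp\!\left(\frac{1-\beta'^2}{12\beta'}\,F_\beta(\beta\lambda)\right);\label{eq:psi}\\
A_\beta&=F_\beta(1)+\int_1^\infty\!\!\int_0^\infty\frac{2\E^{-hs/2}-\E^{-hs}}{h}\,\eta_\beta'(s)\,ds\,dh;\notag\\
C_\beta&=\frac{2^{\frac1{12\beta'}}\,\pi^{\frac{\beta'-3}4}}{\beta}\,\exp\!\left(\frac{1-\beta'^2}{12\beta'}\,(A_\beta+\log\beta')+\beta'\zeta'(-1)\right).\notag
\end{align}
All the statements below are for $N$ large. The function $\theta_{N,\beta}$ is then increasing, by Lemma \ref{lem:theta}.

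\begin{main}[Sharp moderate deviations]\label{thm:moderate}
Suppose that $\log N\lesssim x_N\ll N$, and put $L_N=\log(N/x_N)$. The implied constants may depend on the bounds assumed on $x_N/\log N$.
\begin{enumerate}
\item We have
$$\proba_\beta[X_N\geq x_N]=\frac{\E^{-\Lambda_{N,\beta}^*(x_N)}}{x_N}\sqrt{\frac{L_N+\log L_N}{2\pi\beta}}\left(1+O\!\left(\frac1{L_N}\right)\right).$$
\item If $x_N$ is of order $\log N$, then
$$\proba_\beta[X_N\geq x_N]=\frac{\E^{-\frac{\beta x_N^2}{2\log N}}}{x_N}\sqrt{\frac{\log N}{2\pi\beta}}\;\Psi_\beta\!\left(\frac{\beta x_N}{\log N}\right)\left(1+O\!\left(\frac1{\log N}\right)\right).$$
\item If $x_N\gg\log N$ and $\vartheta_N=\theta_{N,\beta}^{-1}(x_N/N)$, then $N\vartheta_N\sim x_N/L_N$ and
$$\proba_\beta[X_N\geq x_N]=C_\beta\,x_N^{\kappa-1}\,L_N^{\frac12-\kappa}\,\exp\big(-f(N,\beta,\vartheta_N)+o(1)\big).$$
The exponents are $\kappa-1=\frac{\beta'^2-15\beta'+1}{12\beta'}$ and $\frac12-\kappa=\frac{9\beta'-1-\beta'^2}{12\beta'}$.
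\item If $\log N\ll x_N\lesssim N^{1/3}$ and $b_N=N\vartheta_N$, then
$$\proba_\beta[X_N\geq x_N]=C_\beta\,x_N^{\kappa-1}\,L_N^{\frac12-\kappa}\;2^{\frac{(\beta'-1)b_N}{2}}\exp\!\left(\beta'\left(-x_Nb_N+\frac{b_N^2}{2}\right)+o(1)\right).$$
\end{enumerate}
\end{main}

\begin{main}[Sharp large deviations]\label{thm:large}
Fix $\alpha>0$. Let $\alpha_0\in[\alpha,\log2)$ and $\tau=\theta^{-1}(\alpha_0)$.
\begin{enumerate}
\item Uniformly in $\alpha_0$,
$$N\,\proba_\beta[X_N\geq\alpha_0N]\,\E^{\Lambda^*_{N,\beta}(\alpha_0N)}=\frac{1+O_\alpha(1/N)}{\tau\sqrt{2\pi\beta\,\theta'(\tau)}}.$$
\item This quantity lies between two positive constants which depend only on $\alpha$ and $\beta$.
\item If $\beta=2$, then $\Lambda^*_{N,2}(\alpha_0N)=N^2I(\tau)+\frac{\log N}{12}+O_\alpha(1)$. Hence
$$N^{\frac{13}{12}}\,\E^{N^2I(\tau)}\,\proba_2[X_N\geq\alpha_0N]$$
lies between two positive constants which depend only on $\alpha$.
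\item For every $\beta$, we have $\Lambda^*_{N,\beta}(\alpha_0N)=\beta'N^2I(\tau)+O_{\alpha_0}(N)$. The variables $X_N/N$ satisfy a large deviation principle with speed $N^2$. The rate function is $\beta'\,I\circ\theta^{-1}$ on $[0,\log2)$, it vanishes on $(-\infty,0)$, and it is infinite on $[\log2,\infty)$.
\end{enumerate}
\end{main}

\begin{remark}[Comparison with the original statements]\label{rem:corrections}
Two formul{\ae} in the moderate deviation theorem of \cite{MN22} are false as printed, and Theorem \ref{thm:moderate} corrects them.
\begin{itemize}
\item In item (1), that paper has $L_N$ in place of $L_N+\log L_N$, with the same error term. Our formula shows that the relative error is then equivalent to $\frac{\log L_N}{2L_N}$. The printed equivalent is right, but its error is not $O(1/L_N)$.
\item In item (4), the factor $2^{(\beta'-1)b_N/2}$ is missing there. It comes from the difference $\theta_{N,\beta}-\theta$. Since $b_N\to\infty$, the printed items (3) and (4) are compatible only when $\beta=2$.
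\end{itemize}
The other assertions of the two theorems of \cite{MN22} are contained in ours. Item (2) of Theorem \ref{thm:moderate} is stated there with the larger error $O(\frac{\log\log N}{\log N})$. For large deviations, \cite{MN22} gives upper bounds with an extra factor $\tau^2$, which follow from ours since $\tau\geq\theta^{-1}(\alpha)$, and lower bounds for small $\alpha_0$ only. We leave out the endpoint $\alpha_0=\log2$, where the probability is $0$ and $\tau$ is not defined.
\end{remark}

Beyond the scale $\log N$, both theorems will be read off one estimate, which holds up to the edge of the support.

\begin{main}[A uniform estimate]\label{thm:uniform}
Let $\gamma_N\to\infty$. For $\gamma_N\log N\leq x<N\log2$, put $\vartheta=\theta_{N,\beta}^{-1}(x/N)$ and $\eps=\frac1{N\vartheta}+\frac1N$. Then, uniformly in $x$, we have $\eps\to0$ and
\begin{align}
\proba_\beta[X_N\geq x]&=\frac{\E^{-\Lambda^*_{N,\beta}(x)}}{N\vartheta\sqrt{2\pi\beta\,\theta'(\vartheta)}}\,(1+O(\eps));\label{eq:uniform1}\\
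\Lambda^*_{N,\beta}(x)&=f(N,\beta,\vartheta)-\kappa\big(\log(N\vartheta)-\rho(\vartheta)\big)-\log\!\big(\sqrt{2\pi\beta}\,C_\beta\big)+O(\eps).\label{eq:uniform2}
\end{align}
\end{main}

\noindent\textbf{Outline of the paper.} In Section \ref{sec:estimation}, we check the hypothesis of Proposition \ref{prop:saddle}, and we estimate $\Lambda$ on the positive real axis from a single integral formula. The Barnes function serves only to recognise $\Psi_\beta$ and $C_\beta$. Section \ref{sec:proofs} contains the proofs of the theorems. There, a two-sided inequality for $\Lambda^*$ replaces the second order expansions of the tilting parameter computed in \cite{MN22}.

\section{Estimation of the log-Laplace transform}\label{sec:estimation}

\subsection{Two integral representations}
Euler's product for the Gamma function turns \eqref{eq:product} into
\begin{equation}\label{eq:euler}
\Lambda(z)=\sum_{c}\left(2\log\left(1+\frac z{2c}\right)-\log\left(1+\frac zc\right)\right),
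\end{equation}
where $c$ runs, with multiplicity, over the numbers $1+\beta'k+j$ with $0\leq k<N$ and $j\geq0$. We write the general term as an integral in two ways.

\begin{lemma}[Positivity]\label{lem:positivity}
The variable $X_N$ satisfies the hypothesis of Proposition \ref{prop:saddle}.
\end{lemma}

\begin{proof}
Since $\int_c^\infty\frac{z^2\,dy}{y^2(y+z)}=\frac zc-\log(1+\frac zc)$, the general term of \eqref{eq:euler} equals $\big(\int_c^\infty-2\int_{2c}^\infty\big)\frac{z^2\,dy}{y^2(y+z)}$. Thus \eqref{eq:stieltjes} holds with
$$\mu(dy)=n(y)\,\frac{dy}{y^2},\qquad n(y)=\#\{c\leq y\}-2\,\#\{c\leq y/2\}.$$
Both counts are at most $Ny$, which justifies the summation and gives $\int y^{-1}|\mu|(dy)<\infty$. Fix $k$ and put $a=1+\beta'k\geq1$. If $a+j\leq y/2$, then $a+2j$ and $a+2j+1$ are both at most $y$. Hence $n(y)\geq0$. Finally, $\mu\neq0$ because $X_N$ is not constant.
\end{proof}

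For $N=1$, $n(y)$ is Chebyshev's step function $\lfloor y\rfloor-2\lfloor y/2\rfloor$. For the infinite divisibility of related laws built from Gamma and Barnes functions, see \cite{NY07,Ost13}.
\medskip

For the second representation, recall Frullani's formul{\ae}: given finitely many $a_j>0$ and $c_j$ with $\sum c_j=0$,
$$\int_0^\infty\sum_jc_j\E^{-a_js}\,\frac{ds}s=-\sum_jc_j\log a_j\qquad;\qquad\int_0^\infty\sum_jc_j\E^{-a_js}\,\frac{ds}{s^2}=\sum_jc_ja_j\log a_j.$$
The second one requires $\sum c_ja_j=0$, and follows from the first by integration by parts. For $z>0$, the general term of \eqref{eq:euler} is therefore $\int_0^\infty(1-\E^{-zs/2})^2\,\E^{-cs}\,\frac{ds}s$. We sum the geometric series, put $z=\beta\lambda$, and replace $s$ by $s/\beta'$. This gives a formula of Malmst\'en type:
\begin{equation}\label{eq:kernel}
\Lambda(\beta\lambda)=\int_0^\infty(1-\E^{-\lambda s})^2(1-\E^{-Ns})\,K_\beta(s)\,\frac{ds}s,\qquad K_\beta(s)=\frac1{(\E^{s/\beta'}-1)(1-\E^{-s})}.
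\end{equation}
Multiplying the Laurent series of the two factors of $K_\beta$, we find
\begin{equation}\label{eq:laurent}
K_\beta(s)=\frac{\beta'}{s^2}+\frac{\beta'-1}{2s}+R(s),\qquad R(s)=\kappa+O(s)\quad\text{and}\quad R(s)=O(1/s).
\end{equation}
Both bounds hold on all of $(0,\infty)$, because $K_\beta$ decays exponentially. The three terms of \eqref{eq:laurent} will produce $\theta$, the correction $\theta_{N,\beta}-\theta$, and the exponent $\kappa$.

\subsection{The mean, the variance and the transform itself}
From now on, $\lambda>0$ and $t=\lambda/N$. We split \eqref{eq:kernel} as
$$\Lambda(\beta\lambda)=M_N(\lambda)+E_N(\lambda),$$
where $M_N$ is the contribution of the two polar terms of \eqref{eq:laurent}, and $E_N$ is that of $R$. We shall use the elementary expansions, as $t\to0$,
\begin{equation}\label{eq:small}
\theta(t)=t\,(1-\log4t)+O(t^2),\qquad\theta'(t)=-\log4t+O(t),\qquad\sigma(t)=\log2+O(t),
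\end{equation}
and $\rho(t)=t^2+O(t^3)$.

\begin{proposition}[Uniform estimates]\label{prop:estimates}
There is a constant $D=D(\beta)$ such that, for all $N\geq1$ and $\lambda>0$,
\begin{align}
\Lambda'(\beta\lambda)&=N\theta(t)+O\!\left(\frac1{1+t}\right);\label{eq:mean}\\
\beta\,\Lambda''(\beta\lambda)&=\theta'(t)+O\!\left(\frac1{\lambda(1+t)}\right);\label{eq:variance}\\
M_N(\lambda)&=\beta N^2\int_0^t\theta_{N,\beta}(u)\,du;\label{eq:M}\\
E_N(\lambda)&=\kappa\,(\log\lambda-\rho(t))+D+O\!\left(\frac1\lambda+\frac1N\right).\label{eq:E}
\end{align}
Moreover, there is a function $W_\beta$ such that, uniformly on compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:bounded}
\Lambda(\beta\lambda)=\beta'\lambda^2\log N+W_\beta(\lambda)+O(1/N),
\end{equation}
and such that, as $\lambda\to\infty$,
\begin{equation}\label{eq:W}
W_\beta(\lambda)=\beta'\lambda^2\left(\tfrac32-\log4\lambda\right)+(\beta'-1)\lambda\log2+\kappa\log\lambda+D+o(1).
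\end{equation}
\end{proposition}

\begin{proof}
Let $P(s)=(\E^{-\lambda s}-\E^{-2\lambda s})(1-\E^{-Ns})\geq0$. Differentiating \eqref{eq:kernel} gives $\beta'\Lambda'(\beta\lambda)=\int_0^\infty P(s)K_\beta(s)\,ds$, and Frullani's formul{\ae} give
$$\int_0^\infty P(s)\,\frac{ds}{s^2}=N\theta(t)\qquad;\qquad\int_0^\infty P(s)\,\frac{ds}s=\sigma(t)\leq\frac1{1+2t}.$$
Hence $M_N'(\lambda)=2\beta'N\theta(t)+(\beta'-1)\sigma(t)=\beta N\theta_{N,\beta}(t)$, which proves \eqref{eq:M}. Since $K_\beta(s)=\beta's^{-2}+O(1/s)$, we also get \eqref{eq:mean}. For \eqref{eq:variance}, differentiate once more. As $|\partial_\lambda P(s)|\leq s\,\E^{-\lambda s}(1-\E^{-Ns})$, the error is at most a constant times
$$\int_0^\infty\E^{-\lambda s}(1-\E^{-Ns})\,ds=\frac1{\lambda(1+t)}.$$

Next, put $J(a)=\int_0^\infty(1-\E^{-as})R(s)\,\frac{ds}s$. By \eqref{eq:laurent}, $J'(a)=\int_0^\infty\E^{-as}R(s)\,ds=\frac\kappa a+O(a^{-2})$. So there is a constant $c_0$ such that $J(a)=\kappa\log a+c_0+O(1/a)$ for all $a>0$. Expanding the product in \eqref{eq:kernel}, we get
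$$E_N(\lambda)=\big[2J(\lambda)-J(2\lambda)\big]+\big[J(N)-2J(N+\lambda)+J(N+2\lambda)\big].$$
The first bracket is $\kappa\log\lambda+D+O(1/\lambda)$, with $D=c_0-\kappa\log2$. The second one is $-\kappa\rho(t)+O(1/N)$. This proves \eqref{eq:E}.

When $\lambda$ is bounded, the second bracket is $O(1/N)$, and \eqref{eq:M} and \eqref{eq:small} give
$$M_N(\lambda)=\beta'\lambda^2\log N+\beta'\lambda^2\left(\tfrac32-\log4\lambda\right)+(\beta'-1)\lambda\log2+O(1/N).$$
Adding the first bracket yields \eqref{eq:bounded} and \eqref{eq:W}.
\end{proof}

\subsection{Identification of the constants}
It remains to match $W_\beta$ and $D$ with the expressions of \cite{MN22}. The identity \eqref{eq:compare} below is a form of the comparison between $\beta$ and $2$ made in that paper.

\begin{proposition}[The residue and the constant]\label{prop:constants}
We have $W_\beta(\lambda)=\log\Psi_\beta(\beta\lambda)$ and $\E^D=\sqrt{2\pi\beta}\,C_\beta$.
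\end{proposition}

\begin{proof}
We use the relation $G(z+1)=\Gamma(z)G(z)$ and the expansion \cite[Appendix]{Vor87}
$$\log G(1+\lambda)=\lambda^2\left(\tfrac12\log\lambda-\tfrac34\right)+\tfrac\lambda2\log2\pi-\tfrac1{12}\log\lambda+\zeta'(-1)+o(1),\qquad\lambda\to\infty.$$
For $\beta=2$ and $z=2\lambda$ fixed, \eqref{eq:product} equals $\Psi(2\lambda)\,\frac{G(1+N)G(1+N+2\lambda)}{G(1+N+\lambda)^2}\sim\Psi(2\lambda)N^{\lambda^2}$, as in \cite{KS00}. So $W_2(\lambda)=\log\Psi(2\lambda)$. For general $\beta$, \eqref{eq:kernel}, \eqref{eq:bounded} and dominated convergence give
$$W_\beta(\lambda)-\beta'W_2(\lambda)=\int_0^\infty(1-\E^{-\lambda s})^2\,(K_\beta-\beta'K_2)(s)\,\frac{ds}s.$$
Put $p=(\E^{s/\beta'}-1)^{-1}$ and $q=(\E^s-1)^{-1}$. Then $K_\beta=p(1+q)$ and $K_2=q(1+q)$, so
\begin{equation}\label{eq:compare}
K_\beta-\beta'K_2=p-\frac{\beta'+1}2\,q+q\left(\frac{1-\beta'}2+p-\beta'q\right).
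\end{equation}
By the case $N=1$ of \eqref{eq:kernel}, $p$ and $q$ contribute $\log B(\beta'\lambda)$ and $\log B(\lambda)$ to the integral. The last term of \eqref{eq:compare} is $\frac{1-\beta'^2}{12\beta'}\eta_\beta(s/\beta')$, and it contributes $\frac{1-\beta'^2}{12\beta'}F_\beta(\beta\lambda)$. This gives \eqref{eq:psi}.

By \eqref{eq:W}, $D$ is now the constant term in the expansion of the logarithm of \eqref{eq:psi} as $\lambda\to\infty$. The Stirling formul{\ae} for $G$ and $\Gamma$ give
\begin{align*}
\log\Psi(2\lambda)&=\lambda^2\left(\tfrac32-\log4\lambda\right)-\tfrac1{12}\log\tfrac\lambda2+\zeta'(-1)+o(1);\\
\log B(\lambda)&=\lambda\log4-\tfrac12\log(\pi\lambda)+o(1).
\end{align*}
For $\beta\neq2$, an integration by parts gives $F_\beta'(h)=\frac1h+\frac1h\int_0^\infty(2\E^{-hs/2}-\E^{-hs})\,\eta_\beta'(s)\,ds$. The last term is $O(h^{-2})$, so $F_\beta(h)=\log h+A_\beta+o(1)$. For $\beta=2$, the coefficient of $F_\beta$ vanishes. In both cases,
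$$D=\beta'\left(\frac{\log2}{12}+\zeta'(-1)\right)-\frac{\log(\pi\beta')}2+\frac{\beta'+1}4\log\pi+\frac{1-\beta'^2}{12\beta'}\,(\log\beta+A_\beta),$$
and this is $\log(\sqrt{2\pi\beta}\,C_\beta)$.
\end{proof}

\section{Proof of the sharp deviation estimates}\label{sec:proofs}

Given $x\in(0,N\log2)$, we define $\lambda$ by $\Lambda'(\beta\lambda)=x$, and we keep the notation $t=\lambda/N$. By Proposition \ref{prop:saddle} and Lemma \ref{lem:positivity},
\begin{equation}\label{eq:master}
\proba_\beta[X_N\geq x]=\frac{\E^{-\Lambda^*(x)}}{\sqrt{2\pi m}}\left(1+O\!\left(\frac1m\right)\right),\qquad m=\beta^2\lambda^2\Lambda''(\beta\lambda).
\end{equation}
We only have to express $m$ and $\Lambda^*(x)$ in terms of $x$.

\subsection{The uniform estimate}
Direct differentiation gives, for $u>0$,
\begin{equation}\label{eq:derivatives}
\begin{gathered}
\frac1{(1+2u)^2}\leq\theta'(u)=\log\left(1+\frac1{4u(1+u)}\right)\leq\frac1{4u(1+u)};\\
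u\,\theta''(u)=\sigma'(u)=-\frac{\rho'(u)}{2u}=-\frac1{(1+u)(1+2u)}\qquad;\qquad I'(u)=2u\,\theta'(u).
\end{gathered}
\end{equation}

\begin{lemma}[Properties of $\theta$]\label{lem:theta}
\leavevmode
\begin{enumerate}
\item For $N$ large, $\theta_{N,\beta}$ is strictly increasing, from $\theta_{N,\beta}(0)=O(1/N)$ to $\log2$.
\item The functions $\log\theta'(u)$, $\rho(u)$ and $I(u)$ are Lipschitz functions of $\log u$.
\item If $|\theta(u)-\theta(v)|\leq\frac CN\big(\frac1{1+2u}+\frac1{1+2v}\big)$ and $N\geq4C$, then $|u-v|\leq\frac{4C}N(1+2v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:derivatives}, $|\sigma'|\leq2\theta'$, which gives (1). Likewise $u|\theta''|/\theta'\leq2$, $0\leq u\rho'\leq1$ and $0\leq uI'\leq\frac12$, which gives (2). Integrating the lower bound on $\theta'$, we get $|\theta(u)-\theta(v)|\geq\frac{|u-v|}{(1+2u)(1+2v)}$. Under the hypothesis of (3), we thus have
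\[|u-v|\leq\frac{2C}N(1+u+v)\leq\frac{2C}N(1+2v)+\frac{|u-v|}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We have $x=N\theta(\vartheta)+O(\frac1{1+\vartheta})$ by definition of $\vartheta$. If $N\vartheta$ were bounded along a subsequence, \eqref{eq:small} would give $x=O(\log N)$ along it. So $\eps\to0$ uniformly. Comparing with \eqref{eq:mean} and using Lemma \ref{lem:theta}(3), we get
\begin{equation}\label{eq:close}
t=\vartheta\,(1+O(\eps)).
\end{equation}
By the lower bound on $\theta'$, the relative error in \eqref{eq:variance} is $O(\frac{1+t}\lambda)=O(\eps)$. With Lemma \ref{lem:theta}(2), this gives
$$m=\beta\,(N\vartheta)^2\,\theta'(\vartheta)\,(1+O(\eps)).$$
Since $(N\vartheta)^2\theta'(\vartheta)\geq(\frac{N\vartheta}{1+2\vartheta})^2\geq\frac1{4\eps^2}$, Equation \eqref{eq:uniform1} follows from \eqref{eq:master}.

By \eqref{eq:M}, the concave function $u\mapsto\beta xu-M_N(u)$ is maximal at $u=N\vartheta$. An integration by parts and \eqref{eq:derivatives} show that its maximum is
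$$\beta N^2\int_0^\vartheta u\,\theta_{N,\beta}'(u)\,du=f(N,\beta,\vartheta).$$
On the other hand, $u\mapsto\beta xu-M_N(u)-E_N(u)$ is maximal at $u=\lambda$, where it equals $\Lambda^*(x)$. Evaluating this second function at $N\vartheta$ and at $\lambda$, we obtain
$$f(N,\beta,\vartheta)-E_N(N\vartheta)\;\leq\;\Lambda^*(x)\;\leq\;f(N,\beta,\vartheta)-E_N(\lambda).$$
By \eqref{eq:E}, \eqref{eq:close} and Lemma \ref{lem:theta}(2), both $E_N(N\vartheta)$ and $E_N(\lambda)$ are equal to $\kappa(\log(N\vartheta)-\rho(\vartheta))+D+O(\eps)$. Proposition \ref{prop:constants} now gives \eqref{eq:uniform2}.
\end{proof}

\subsection{Moderate deviations}
We prove Theorem \ref{thm:moderate}, and drop the index $N$ from $x_N$, $L_N$ and $\vartheta_N$.
\medskip

\noindent\emph{Item (1).} By \eqref{eq:mean}, $x=N\theta(t)+O(1)$. So $x\ll N$ forces $t\to0$. By \eqref{eq:small}, $x\gtrsim\log N$ forces $\lambda\gtrsim1$. Put $\ell=\log(1/t)$, which tends to infinity. Equations \eqref{eq:mean}, \eqref{eq:variance} and \eqref{eq:small} become
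\begin{equation}\label{eq:ell}
x=\lambda\,(\ell+O(1))\qquad;\qquad\beta\Lambda''(\beta\lambda)=\ell+O(1).
\end{equation}
Hence $m\gtrsim\ell$ and $m=\frac{\beta x^2}{\ell}(1+O(1/\ell))$, and \eqref{eq:master} reads
\begin{equation}\label{eq:moderate}
\proba_\beta[X_N\geq x]=\frac{\E^{-\Lambda^*(x)}}x\sqrt{\frac\ell{2\pi\beta}}\left(1+O\!\left(\frac1\ell\right)\right).
\end{equation}
Taking logarithms in \eqref{eq:ell} gives $L=\ell-\log\ell+o(1)$. So $\ell=L+\log L+o(1)$, which proves (1). Note also that $\lambda\sim x/L$.
\medskip

\noindent\emph{Item (2).} Here $\lambda\sim x/L$ stays in a compact subset of $(0,\infty)$. Thus $\ell=\log N+O(1)$, and $\lambda=\frac x{\log N}+O(\frac1{\log N})$ by \eqref{eq:ell}. We complete the square in \eqref{eq:bounded} and use Proposition \ref{prop:constants}:
\begin{align*}
\Lambda^*(x)&=\frac{\beta'x^2}{\log N}-\beta'\left(\lambda-\frac x{\log N}\right)^2\log N-\log\Psi_\beta(\beta\lambda)+O\!\left(\frac1N\right)\\
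&=\frac{\beta x^2}{2\log N}-\log\Psi_\beta\!\left(\frac{\beta x}{\log N}\right)+O\!\left(\frac1{\log N}\right),
\end{align*}
since $\log\Psi_\beta$ is smooth on $(0,\infty)$. Inserting this in \eqref{eq:moderate} proves (2).
\medskip

\noindent\emph{Item (3).} By \eqref{eq:close}, $\vartheta\sim t$. Hence $N\vartheta\sim x/L$, $\theta'(\vartheta)\sim L$ and $\rho(\vartheta)\to0$. Theorem \ref{thm:uniform} gives
$$\proba_\beta[X_N\geq x]\sim C_\beta\left(\frac xL\right)^{\kappa-1}L^{-\frac12}\,\E^{-f(N,\beta,\vartheta)}.$$

\noindent\emph{Item (4).} By \eqref{eq:small}, $I(\vartheta)=\vartheta\,\theta(\vartheta)-\frac{\vartheta^2}2+O(\vartheta^3)$ and $N\theta(\vartheta)=x-\frac{\beta'-1}\beta\log2+O(\vartheta)$. Therefore
$$f(N,\beta,\vartheta)=\beta'xb_N-\frac{\beta'b_N^2}2-\frac{\beta'-1}2\,b_N\log2+O\!\left(\frac{b_N^3+b_N^2}N\right).$$
The remainder tends to $0$ because $b_N\sim x/L\ll N^{1/3}$. So (4) follows from (3).\qed

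\subsection{Large deviations}
We prove Theorem \ref{thm:large} by applying Theorem \ref{thm:uniform} to $x=\alpha_0N$. We have $\theta(\tau)-\theta(\vartheta)=\frac{\beta'-1}{\beta N}\sigma(\vartheta)$ and $\tau\geq\theta^{-1}(\alpha)>0$. By Lemma \ref{lem:theta}(3),
$$\vartheta=\tau\,(1+O_\alpha(1/N))\qquad;\qquad\eps=O_\alpha(1/N).$$

\noindent\emph{Items (1) and (2).} The first one follows from \eqref{eq:uniform1} and Lemma \ref{lem:theta}(2). The second one holds because $\frac{\tau^2}{(1+2\tau)^2}\leq\tau^2\theta'(\tau)\leq\frac14$, by \eqref{eq:derivatives}.
\medskip

\noindent\emph{Item (3).} For $\beta=2$, we have $\vartheta=\tau$, $\kappa=-\frac1{12}$ and $f(N,2,\tau)=N^2I(\tau)$. Moreover, $\log\tau-\rho(\tau)=\log\frac{\tau(1+2\tau)}{(1+\tau)^2}$ is bounded for $\tau\geq\theta^{-1}(\alpha)$. We conclude by \eqref{eq:uniform2} and item (2).
\medskip

\noindent\emph{Item (4).} Lemma \ref{lem:theta}(2) gives $I(\vartheta)=I(\tau)+O_\alpha(1/N)$, so \eqref{eq:uniform2} gives the expansion of $\Lambda^*(\alpha_0N)$. Let $\mathcal I$ be the announced rate function. With item (2), we obtain
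$$\lim_{N\to\infty}N^{-2}\log\proba_\beta[X_N\geq yN]=-\mathcal I(y)\qquad\text{for all }y>0,$$
the case $y\geq\log2$ being trivial. The function $\mathcal I$ is continuous on $(-\infty,\log2)$, and it increases strictly from $0$ to $+\infty$ on $[0,\log2)$. This gives the upper bound for all closed sets, and the lower bound for the neighbourhoods of any $y>0$.

It remains to consider the neighbourhoods of a point $y\leq0$, where $\mathcal I(y)=0$. Write $X_N=\xi+Y$ in law, where $\xi=\log|1-u|$ corresponds to the factor $k=0$ of \eqref{eq:product}, and $Y$ is independent of $\xi$. Then $Y$ is centered, and its variance is $\frac12\sum_{k=1}^{N-1}(\log\Gamma)''(1+\beta'k)=O(N)$. Thus $\proba[|Y|\leq\delta N]\to1$ for every $\delta>0$. Since $|1-u|$ has a density at least $\frac1\pi$ on $(0,2)$,
$$\proba_\beta\big[|X_N-yN|\leq2\delta N\big]\geq\frac{\E^{yN}-\E^{(y-\delta)N}}\pi\;\proba[|Y|\leq\delta N]=\E^{-o(N^2)}.$$
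This is the required lower bound.\qed

\end{document}
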